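\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[Lemma]{Definition}
\newtheorem{remark}[Lemma]{Remark}

\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gap}{\operatorname{gap}}

\title[The spectral gap of constrained spin models on trees]
{A short proof of the spectral gap for kinetically constrained
spin models on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Fredrickson--Andersen models on regular trees and their
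oriented versions. Martinelli and Toninelli proved that these processes
have a positive spectral gap at every density below the ergodicity
threshold. We give a short, self-contained proof of their theorem. The
tree is cut into disjoint finite blocks whose top vertices carry a
definite share of the variance, and the gap follows from one orthogonal
projection per block and the Cauchy--Schwarz inequality. The argument
runs in infinite volume, treats the oriented and unoriented models
together, and uses neither an auxiliary long-range dynamics nor a
comparison by canonical paths. It also applies to the North--East model
on $\bbZ^2$.
\end{abstract}

\maketitle

\section{Introduction}

In a kinetically constrained spin model (KCSM) every vertex of a graph is
either empty or occupied. At rate one a vertex tries to resample its state
from a Bernoulli($p$) law, and it succeeds only if it sees enough empty
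vertices nearby. Such dynamics were proposed as caricatures of a liquid
close to the glass transition \cite{FA,RS}; the monograph \cite{HT}
surveys the mathematical theory. The product measure is reversible, but at
high density a set of occupied vertices may block itself forever, and
ergodicity is then lost.

In the Fredrickson--Andersen model FA-$j$f an update needs $j$ empty
neighbors. In its oriented version OFA-$j$f, defined on a rooted tree, it
needs $j$ empty children. On trees with branching number $k$ and for
$2\le j\le k$, blocked clusters appear at a nontrivial density $p_c$
\cite{CLR,BPP}, and the resulting transition has been studied as a model
of dynamical arrest \cite{SBT}. The basic question is whether relaxation
to equilibrium is exponential for all $p<p_c$.

A positive spectral gap was first obtained for the one-dimensional East
model by Aldous and Diaconis \cite{AD}, and then for many models on
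$\bbZ^d$ by Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT}. The
question on trees was settled by Martinelli and Toninelli
\cite[Theorem~2]{MT}. They introduce a model with long-range constraints
on a finite tree and bound its gap by applying a martingale inequality for
the variance twice. They return to the true constraints by path arguments
from \cite{CMRT}, pass to infinite volume, and reach the unoriented model
through a further block dynamics. This scheme was refined near criticality
for $j=k$ in \cite{CMRT2}, and its first step became a general constrained
Poincar\'e inequality in \cite{MT2}. We know of no other proof on trees
that covers all $j$ and $k$.

Here we prove the same theorem without any of these intermediate
inequalities. Run the oriented dynamics in a subtree of depth $\ell$,
keeping the last level frozen. This finite chain is reducible, but for
$p<p_c$ the spin at its top is almost orthogonal to all its conserved
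quantities (Lemma~\ref{lem:block}). Given a function $f$, one of the
$\ell+1$ residue classes of depths modulo $\ell+1$ carries at least a
fraction $1/(\ell+1)$ of the variance of $f$. The subtrees hanging from
that class are disjoint. As a result their Dirichlet forms add up to at
most the full one, and the error terms they produce are exactly orthogonal.
The proof is complete after two applications of the Cauchy--Schwarz
inequality.

Two ideas are borrowed. The first is to reveal the spins from the root
downwards, and to ask that $\ell+1$ times the probability of being blocked
to depth $\ell$ be small. It comes from \cite{MT}, where it is traced to
\cite{MSW}. The second is to split each martingale increment by the
projection onto the kernel of a local generator. This is the martingale
method of Nachtergaele \cite[Section~2]{N} for quantum spin chains, which
builds on work of Lu and Yau \cite{LY}; our bound \eqref{eq:bound} has the
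same form as his. What we add is the use of reducible frozen blocks in this
method, together with the restriction to a single family of disjoint
blocks. No result of these papers is used in the proof.

Section~\ref{sec:models} contains the statements.
Section~\ref{sec:threshold} deals with bootstrap percolation and
Section~\ref{sec:gap} with the spectral gap. In Section~\ref{sec:NE} we
apply the argument to the North--East model.

\section{Models and main results}\label{sec:models}

\subsection{Setting and notation}

Throughout, $1\le j\le k$ are integers, $p\in(0,1)$ and $q=1-p$.

\subsubsection*{The graphs}
Let $\bar\bbT^k$ be the infinite rooted tree in which every vertex has $k$
children, and let $\bbT^k$ be the infinite tree with all degrees equal to
$k+1$. Removing one fixed edge from $\bbT^k$ leaves two copies of
$\bar\bbT^k$, rooted at the ends of that edge. In this way we regard
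$\bbT^k$ as having two adjacent roots. On either graph, with vertex set
$V$, a vertex $x$ then has a depth $d_x\ge0$ and a set $\cK_x$ of exactly
$k$ children. The set $\cN_x$ of its neighbors contains at most one further
vertex, which is its parent or the other root.

\subsubsection*{Configurations and measures}
Let $\Omega=\{0,1\}^V$, where $1$ means occupied, and let $\mu$ be the
product Bernoulli($p$) measure on $\Omega$. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm
of the real space $L^2(\mu)$. The mean and variance in the single variable
$\eta_x$ are denoted by $\mu_x$ and $\Var_x$, and $\eta^x$ is the
configuration $\eta$ flipped at $x$. A function is \emph{local} if it
depends on finitely many spins.

\subsection{Facilitated models}

On either graph define the constraints
\[
c_x(\eta)=\one\Bigl\{\sum_{y\in\cN_x}(1-\eta_y)\ge j\Bigr\},
\qquad
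\bar c_x(\eta)=\one\Bigl\{\sum_{y\in\cK_x}(1-\eta_y)\ge j\Bigr\}.
\]
Neither depends on $\eta_x$, and $\bar c_x\le c_x$.

\begin{definition}
The FA-$j$f model on $\bbT^k$ and the OFA-$j$f model on $\bar\bbT^k$ are
the Markov processes whose generators act on local functions by
\[
\cL f=\sum_{x\in\bbT^k}c_x\,[\mu_x(f)-f],
\qquad
\bar\cL f=\sum_{x\in\bar\bbT^k}\bar c_x\,[\mu_x(f)-f].
\]
\end{definition}

By the standard construction \cite[Sections I.3 and IV.4]{L}, these
formulas define Feller processes whose generators are self-adjoint and
nonpositive in $L^2(\mu)$, with the local functions as a core. For local
$f$ the Dirichlet forms are
\[
\cD(f)=\sum_x\mu\bigl(c_x\Var_x(f)\bigr),
\qquad
\bar\cD(f)=\sum_x\mu\bigl(\bar c_x\Var_x(f)\bigr).
\]
Both expressions make sense on both graphs, and $\cD\ge\bar\cD$.

\subsection{Ergodicity}

Let $p_c$ be the supremum of the $p\in(0,1)$ for which $0$ is a simple
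eigenvalue of $\cL$, and define $\bar p_c$ in the same way from $\bar\cL$.
For $\lambda\in[0,1]$ put
\[
G(\lambda)=\sum_{i=k-j+1}^k\binom ki\lambda^i(1-\lambda)^{k-i}.
\]
This is the probability that fewer than $j$ children of a vertex are empty,
when they are occupied independently with probability $\lambda$. Set
\[
\tilde p=\sup\{p\in[0,1]:\ 0\text{ is the only solution of }
pG(\lambda)=\lambda\text{ in }[0,1]\}.
\]

\begin{MainTheorem}[{\cite[Theorem 1]{MT}}]\label{th:pc}
We have $p_c=\bar p_c=\tilde p$, and both generators have $0$ as a simple
eigenvalue when $p<\tilde p$. The threshold lies in $(0,1)$ if $j\ge2$ and
equals $1$ if $j=1$.
\end{MainTheorem}

\subsection{Main result on relaxation to equilibrium}

Since local functions form a core, the spectral gap $\gap(\cL)$ is the
infimum of $\cD(f)/\Var(f)$ over nonconstant local $f$. The same holds for
$\gap(\bar\cL)$ with $\bar\cD$ in place of $\cD$.

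\begin{MainTheorem}[{\cite[Theorem 2]{MT}}]\label{th:gap}
For all $1\le j\le k$ and all $p<p_c=\bar p_c$, both $\gap(\cL)$ and
$\gap(\bar\cL)$ are positive.
\end{MainTheorem}

More precisely, we show that for every $\ell\ge1$ with
$(\ell+1)(p/\tilde p)^\ell<1$,
\begin{equation}\label{eq:bound}
\min\{\gap(\cL),\gap(\bar\cL)\}\ \ge\
\gamma_\ell\Bigl((\ell+1)^{-1/2}-(p/\tilde p)^{\ell/2}\Bigr)^2 .
\end{equation}
Here $\gamma_\ell>0$ is the smallest positive eigenvalue of a finite matrix
defined in Section~\ref{sec:block}. Such an $\ell$ exists whenever
$p<\tilde p$.

\section{Ergodicity threshold and blocked clusters}\label{sec:threshold}

The material of this section is classical \cite{CLR,BPP,MT}, and we include
the proofs for completeness. Oriented bootstrap percolation started from
$\eta$ is given by
\begin{equation}\label{eq:boot}
\xi^{(0)}=\eta,\qquad
\xi^{(n+1)}_x=\eta_x\bigl(1-\bar c_x(\xi^{(n)})\bigr).
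\end{equation}
The variable $\xi^{(n)}_x$ depends only on the spins at $x$ and at its
descendants. Distinct children therefore contribute independently, and
$p_n:=\mu(\xi^{(n)}_x=1)$ satisfies
\[
p_0=p,\qquad p_{n+1}=pG(p_n).
\]

\begin{Lemma}\label{lem:boot}
We have $\tilde p\ge1/k$, and $\tilde p<1$ if and only if $j\ge2$. Moreover
$p_n\le p\,(p/\tilde p)^n$ for all $n$, and $\inf_np_n>0$ if $p>\tilde p$.
\end{Lemma}

\begin{proof}
The equation $pG(\lambda)=\lambda$ has a nonzero solution exactly when $p$
is a value of $\phi(\lambda):=\lambda/G(\lambda)$ on $(0,1]$. The function
$\phi$ is continuous, $\phi(1)=1$, and $\phi\ge1/k$ by a union bound. Hence
$\tilde p=\inf\phi\ge 1/k$, and every $p\in(\tilde p,1)$ is a value of
$\phi$.

In particular $G(\lambda)\le\lambda/\tilde p$, which gives
$p_{n+1}\le(p/\tilde p)\,p_n$. If $p>\tilde p$, take $\lambda>0$ with
$\lambda=pG(\lambda)$. Then $p_0\ge\lambda$, and $p_n\ge\lambda$ for all
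$n$ because $G$ is increasing.

Finally, for $j=1$ we have $G(\lambda)=\lambda^k$, so $\tilde p=1$. For
$j\ge2$ we have $1-G(\lambda)\le\binom k2(1-\lambda)^2$, so
$\phi(\lambda)<1$ for $\lambda<1$ close to $1$.
\end{proof}

\begin{Lemma}\label{lem:super}
If $\tilde p<p<1$, then $0$ is a simple eigenvalue of neither $\cL$ nor
$\bar\cL$.
\end{Lemma}

\begin{proof}
The right side of \eqref{eq:boot} is increasing in $\xi^{(n)}$, and
$\xi^{(1)}\le\xi^{(0)}$. So $\xi^{(n)}$ decreases to a limit $\xi$, which
satisfies $\xi_x=\eta_x(1-\bar c_x(\xi))$. Let $E$ be the event that
$\xi_r=1$ at each root $r$. By Lemma~\ref{lem:boot} and independence,
$\mu(E)>0$.

Fix $\eta\in E$, and let $S$ be the set of vertices $x$ such that $\xi=1$
at $x$ and at all its ancestors. Each $x\in S$ is occupied in $\eta$. It
has fewer than $j$ children outside $S$, and its remaining neighbor, if
any, lies in $S$. Thus a vertex of $S$ can flip only when one of its
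neighbors in $S$ is empty. For either process started from $\eta$, let
$m(t)$ be the supremum over $x\in S$ of the probability that $x$ is empty
at time $t$. Then $m(t)\le(k+1)\int_0^tm(s)\,ds$, and $m\equiv0$ by
Gronwall's lemma.

Writing $P_t$ for the semigroup, we have shown that $P_t\eta_r=1$ on $E$
for all $t$. If $0$ were a simple eigenvalue, the spectral theorem would
instead give $P_t\eta_r\to p$ in $L^2(\mu)$.
\end{proof}

It remains to prove \eqref{eq:bound}. Indeed, that bound gives a positive
gap, and hence a simple eigenvalue $0$, for every $p<\tilde p$. Together
with the two lemmas, this yields Theorems~\ref{th:pc} and~\ref{th:gap}.

\section{Relaxation to equilibrium: Proofs}\label{sec:gap}

Fix $\ell\ge1$ with $(\ell+1)\delta<1$, where $\delta:=(p/\tilde p)^\ell$.
We work on either graph and use only the oriented constraints.

\subsection{A single block}\label{sec:block}

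The \emph{block} $W_x$ consists of $x$ and its descendants at distance at
most $\ell$. Let $W_x^\circ$ be the block without its last level, and set
\[
\cL_xf=\sum_{y\in W_x^\circ}\bar c_y\,[\mu_y(f)-f],
\qquad
\cD_x(f)=\sum_{y\in W_x^\circ}\mu\bigl(\bar c_y\Var_y(f)\bigr).
\]
The operator $-\cL_x$ involves only the spins in $W_x$. On the
finite-dimensional space of functions of these spins it is self-adjoint,
nonnegative and nonzero, and up to relabeling it does not depend on $x$.
Let $\gamma_\ell$ be its smallest positive eigenvalue and $\Pi_x$ the
orthogonal projection onto its kernel. The kernel consists of the functions
that are unchanged by \emph{legal} flips, that is, flips at vertices
$y\in W_x^\circ$ with $\bar c_y=1$.

We apply $\Pi_x$ to any local function by treating the spins outside $W_x$
as parameters. Then $\Pi_x$ is self-adjoint in $L^2(\mu)$ and commutes with
multiplication by functions of those outside spins. By the definition of
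$\gamma_\ell$,
\begin{equation}\label{eq:local}
\gamma_\ell\,\|f-\Pi_xf\|^2\le\cD_x(f).
\end{equation}
Let $\chi_x=(\eta_x-p)/\sqrt{pq}$ be the normalized spin at $x$.

\begin{Lemma}\label{lem:block}
The function $u_x:=\Pi_x\chi_x$ depends only on the spins in $W_x$, has
mean zero, and satisfies $\|u_x\|^2\le\delta$.
\end{Lemma}

\begin{proof}
The first two claims hold because $\Pi_x$ acts within $W_x$, is
self-adjoint and fixes the constants.

Given $\eta$, sweep through $W_x^\circ\setminus\{x\}$ from the deepest
level upwards, emptying each vertex whose constraint is satisfied when it
is visited. By \eqref{eq:boot}, a vertex $y\in W_x$ at distance $i\ge1$
from $x$ ends with the value $\xi_y^{(\ell-i)}$. Let $A$ be the event that
$\bar c_x=1$ after the sweep. By Lemma~\ref{lem:boot},
\[
\mu(A^c)=G(p_{\ell-1})=p_\ell/p\le\delta .
\]

The sweep uses only legal flips, and it neither reads nor changes $\eta_x$.
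So $A$ does not depend on $\eta_x$. For $\eta\in A$, the sweep takes $\eta$
and $\eta^x$ to two configurations that differ by a legal flip at $x$,
whence $u_x(\eta)=u_x(\eta^x)$. Thus $\one_Au_x$ does not depend on
$\eta_x$ and is orthogonal to $\chi_x$. Therefore
\[
\|u_x\|^2=\langle u_x,\chi_x\rangle
=\langle u_x,\one_{A^c}\chi_x\rangle
\le\|u_x\|\,\mu(A^c)^{1/2}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:gap}}\label{sec:proof}

List the vertices in order of nondecreasing depth, so that $x$ is the first
vertex of $W_x$. Let $f\neq0$ be local with $\mu(f)=0$. Expand $f$ in the
orthonormal system $\prod_{y\in I}\chi_y$, with $I$ finite and nonempty,
and group the terms according to the last vertex of $I$. This gives a
finite orthogonal sum
\[
f=\sum_xh_x\chi_x,
\]
where $h_x$ depends only on the spins that come before $x$. In particular
$h_x$ does not depend on the spins in $W_x$, and
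\[
\langle f,h_x\chi_x\rangle=\|h_x\chi_x\|^2=\|h_x\|^2,
\qquad
\|f\|^2=\sum_x\|h_x\|^2 .
\]

Sort the vertices into $\ell+1$ classes according to their depth modulo
$\ell+1$. Some class $R$ satisfies
\begin{equation}\label{eq:class}
a^2:=\sum_{x\in R}\|h_x\|^2\ \ge\ \frac{\|f\|^2}{\ell+1},
\end{equation}
and the blocks $W_x$, $x\in R$, are pairwise disjoint. Since $\Pi_x$ is
self-adjoint and $\Pi_x(h_x\chi_x)=h_xu_x$,
\begin{equation}\label{eq:split}
a^2=\sum_{x\in R}\langle f,h_x\chi_x\rangle
=\sum_{x\in R}\langle f-\Pi_xf,\,h_x\chi_x\rangle
+\Bigl\langle f,\sum_{x\in R}h_xu_x\Bigr\rangle .
\end{equation}

As the blocks are disjoint, $\sum_{x\in R}\cD_x(f)\le\bar\cD(f)$. By
Cauchy--Schwarz and \eqref{eq:local}, the first term on the right of
\eqref{eq:split} is at most $a\,(\bar\cD(f)/\gamma_\ell)^{1/2}$.

In the second term, the functions $h_xu_x$ are pairwise orthogonal. Indeed,
if $x,y\in R$ and $x$ comes before $y$, then none of $h_x$, $u_x$, $h_y$
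depends on the spins in $W_y$, while $u_y$ depends only on these spins and
has mean zero. Also $\|h_xu_x\|^2=\|h_x\|^2\|u_x\|^2\le\delta\|h_x\|^2$, by
independence and Lemma~\ref{lem:block}. So the second term is at most
$a\sqrt\delta\,\|f\|$.

Dividing \eqref{eq:split} by $a$ and using \eqref{eq:class}, we obtain
\[
\frac{\|f\|}{\sqrt{\ell+1}}\ \le\ a\ \le\
\sqrt{\bar\cD(f)/\gamma_\ell}+\sqrt\delta\,\|f\| .
\]
Hence, on both graphs and for every local $f$,
\begin{equation}\label{eq:PI}
\gamma_\ell\bigl((\ell+1)^{-1/2}-\sqrt\delta\,\bigr)^2\Var(f)
\ \le\ \bar\cD(f)\ \le\ \cD(f).
\end{equation}
This is \eqref{eq:bound}. \qed

\begin{remark}
Inequality \eqref{eq:PI} also covers the unoriented model on $\bar\bbT^k$.
It further gives the same lower bound for the gap on any finite subtree
with empty boundary condition, because emptying the outside can only
increase the constraints $c_x$ and $\bar c_x$.
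\end{remark}

\begin{remark}
Only the positivity of $\gamma_\ell$ for one fixed $\ell$ is needed, and we
have not estimated it. The argument therefore gives no rate for the gap as
$p\uparrow p_c$. For the oriented model with $j=k\ge2$, power-law bounds
are proved in \cite{CMRT2}.
\end{remark}

\section{Extension to the North--East model}\label{sec:NE}

In the North--East model on $\bbZ^2$ a vertex $x$ may be updated when
$x+e_1$ and $x+e_2$ are both empty. Its ergodicity threshold is the
critical density $p_{\rm op}$ of oriented site percolation \cite{KL,CMRT}.
We use one fact about percolation \cite{D,AB}. For $p<p_{\rm op}$ there are
$C,c>0$ such that a given vertex starts an occupied north-east path of $n$
vertices with probability at most $Ce^{-cn}$. The following result was
proved in \cite{CMRT} and again in \cite{MT}.

\begin{MainTheorem}
The North--East model has a positive spectral gap for all $p<p_{\rm op}$.
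\end{MainTheorem}

\begin{proof}
Let $\bar c_x$ now be the North--East constraint. Take
$W_x=x+\{0,\dots,\ell\}^2$ and $W_x^\circ=x+\{0,\dots,\ell-1\}^2$, and
order $\bbZ^2$ lexicographically, so that $x$ is the first vertex of $W_x$.

In the proof of Lemma~\ref{lem:block}, sweep $W_x^\circ\setminus\{x\}$ in
decreasing order. A swept vertex stays occupied only if its northern or
eastern neighbor does. On $A^c$, therefore, an occupied north-east path
joins $x+e_1$ or $x+e_2$ to $W_x\setminus W_x^\circ$. Such a path has at
least $\ell$ vertices, so the lemma holds with $\delta=2Ce^{-c\ell}$.

In Section~\ref{sec:proof}, use as classes the $(\ell+1)^2$ cosets of
$(\ell+1)\bbZ^2$. Blocks attached to the same coset are disjoint, and the
rest of the argument is unchanged. It bounds the gap from below by
$\gamma_\ell\bigl((\ell+1)^{-1}-\sqrt\delta\,\bigr)^2$ as soon as
$(\ell+1)^2\delta<1$, which holds for large $\ell$.
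\end{proof}

\end{document}
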